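\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ch}{\operatorname{ch}}

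\begin{document}
\title{The ranks of $k$-type uniform Steiner bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marchesi and Mir\'o-Roig determined the ranks $r$ of the $1$-type uniform Steiner bundles on $\PP^n$ with first Chern class $c$. In this work we deal with an arbitrary type $k\ge2$. We prove the sharp bound $r\ge (c+2(n-1))/k$ and we show that, for large $c$, the ranks of the bundles with no trivial summands fill an interval starting at this bound. We find the other end of the interval exactly when $n=2$ or $k=2$, and we estimate it in general. On $\PP^2$ this settles the existence problem for all but finitely many triples $(k,r,c)$. We also disprove, for all $n,k\ge2$, the conjecture of Marchesi and Mir\'o-Roig on the structure of these bundles.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest ways to investigate a vector bundle on $\PP^n$ is to restrict it to lines, where it decomposes into line bundles. The bundle is called uniform when the degrees of the summands do not depend on the line. Uniform bundles have been classified only in low rank, and in higher rank even their numerical invariants are poorly understood.

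\vskip 2mm
Marchesi and Mir\'o-Roig \cite{MM} took up this question for Steiner bundles, that is, for vector bundles with a resolution
$$
0\rightarrow \OO_{\PP^n}(-1)^c\rightarrow \OO_{\PP^n}^{c+r}\rightarrow \FF\rightarrow 0.
$$
Such a bundle is $k$-type uniform if it is uniform and the largest degree in its splitting is $k$. Their main theorem says that, for $c\ge2$, the ranks of the $1$-type uniform Steiner bundles with no trivial summands are the integers $c+2(n-1)\le r\le nc$. We extend it to every $k\ge 2$. The range becomes
\begin{equation}\label{range}
\frac{c+2(n-1)}{k}\ \le\ r\ \le\ nc-\delta(n,k),
\end{equation}
where $\delta(n,k)$ does not depend on $c$. These inequalities always hold, and for large $c$ every rank that they allow occurs (see Theorem \ref{main}). We prove that
$$
\delta(n,2)=\binom{n+1}{2}\qquad\mbox{and}\qquad \delta(2,k)=(k-1)\min\{k+1,8\}
$$
(see Theorems \ref{twotype} and \ref{plane}). On $\PP^2$, condition (\ref{range}) is necessary and sufficient as soon as $k\ge7$ or $c\ge26$. When $n\ge 3$ and $k\ge3$ the lower bound in (\ref{range}) is still sharp, but we determine $\delta(n,k)$ only up to a bounded factor: $n^2(k-1)\le\delta(n,k)<4n^2k$.

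\vskip 2mm
Here is the plan of the paper. Section 2 collects the definitions, the earlier results and two standard tools. In Section 3 we construct the families that fill the range, and in Section 4 we prove the bounds valid for all $n$ and $k$. Sections 5 and 6 contain the sharp upper bounds for $k=2$ and for $n=2$; the second one corrects a bound stated in \cite{MM} (see Remark \ref{correction}). In the last section we disprove the conjecture that closes \cite{MM}, and we use K3 surfaces to show that the natural common generalization of our two formulas for $\delta$ is false.

\vskip 2mm
\noindent {\bf Notation.} We work over $\CC$; by the Lefschetz principle, our theorems hold over any algebraically closed field of characteristic 0. We fix $n\ge2$, a vector space $V$ of dimension $n+1$ and the space $\PP^n=\PP(V)$ of its one-dimensional subspaces. We set $\QQ=T_{\PP^n}(-1)$. The Grassmannian of lines of $\PP^n$ is $G$, its tautological rank 2 subbundle is $\UU$, and its dimension is
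$$N=2(n-1).$$
The bundles of \cite{MM} are the duals of ours, and we quote that paper in its arXiv version.

\section{Preliminaries}

We begin with the objects to be studied.

\begin{Definition}
A {\em Steiner bundle} on $\PP^n$ is a vector bundle $\FF$ with a resolution
\begin{equation}\label{steiner}
0\rightarrow A\otimes\OO_{\PP^n}(-1)\rightarrow B\otimes\OO_{\PP^n}\rightarrow \FF\rightarrow 0,\qquad \dim A=c,\quad \dim B=c+r.
\end{equation}
It is {\em $k$-type uniform} if $\FF_L\simeq\bigoplus_{i=0}^k\OO_L(i)^{a_i}$ for every line $L$, with the $a_i$ independent of $L$ and $a_k>0$. We write this splitting type as $(k^{a_k},\dots,0^{a_0})$. A pair $(r,c)$ is {\em $k$-admissible} if there is a $k$-type uniform Steiner bundle on $\PP^n$ with no trivial summands, rank $r$ and first Chern class $c$. We denote by $\delta(n,k)$ the minimum of $nc-r$ over all $k$-admissible pairs.
\end{Definition}

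The resolution is determined by $\FF$, since $B=H^0(\FF)$. It amounts to a linear map $\mu:A\otimes V\to B$ which kills no nonzero decomposable tensor. The bundle has no trivial summands if and only if $\mu$ is surjective, and then $nc-r=\dim\ker\mu$.

\begin{Example}\label{sym}
The multiplication $S^{k-1}V\otimes V\to S^kV$ defines the $k$-type uniform Steiner bundle $S^k\QQ$. It has $c=\binom{n+k-1}{k-1}$ and $nc-r=(k-1)\binom{n+k-1}{k}$.
\end{Example}

Let us review the earlier work. The case $k=1$ is \cite[Theorem 13]{MM}. For $k\ge2$ and $n=2$, the same paper proves $r\ge(c+2)/k$, observes that this is not always attained, states the bound $r\le 2c-k^2+k$ and predicts $r\le 2c-k^2+1$ (see \cite[Theorems 24 and 26, Remarks 25 and 27]{MM}). More recently, Bissinger \cite[Theorem B]{Bi} proved that the general Steiner bundle with $r=a+b$ and $c=ka+(k-1)b$ is uniform of splitting type $(k^a,(k-1)^b)$ if $a\ge k(k-1)(n-1)$ and $b\ge k(k+1)(n-1)$. He also found indecomposable uniform Steiner bundles with gaps in the splitting type. We address the following question.

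\begin{Problem}
To find all $k$-admissible pairs.
\end{Problem}

We will use two standard tools. The first one is the Kronecker normal form. Let $L=\PP(U)$ be a line and let $\FF$ be a Steiner bundle with $\FF_L\simeq\bigoplus\OO_L(i)^{a_i}$. Then the restriction of $\mu$ to $A\otimes U$ is the direct sum, over $i\ge0$, of $a_i$ copies of the multiplication $S^{i-1}U\otimes U\to S^iU$, where $S^{-1}U=0$. Put $W_U=\ker\mu\cap(A\otimes U)$, and let $A_U\subset A$ be the smallest subspace with $W_U\subset A_U\otimes U$. The normal form gives
\begin{equation}\label{kron}
\dim W_U=\sum_{i\ge2}(i-1)a_i,\qquad \dim A/A_U=a_1,\qquad \dim B/\mu(A\otimes U)=a_0 .
\end{equation}
In particular, if $\FF$ is uniform, the spaces $W_U$ form a subbundle of $A\otimes\UU$.

The second one is the filtration used in the Grauert--M\"ulich theorem (see \cite[Chapter II, \S2]{OSS}). Let $X\subset\PP^n\times G$ be the incidence variety, with projections $p$ and $q$. Let $\TT$ be any uniform bundle, with $\TT_L\simeq\bigoplus\OO_L(i)^{a_i}$. The summands of degree at least $i$ form a subbundle $\HH_i\subset p^*\TT$, and
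\begin{equation}\label{filt}
\HH_i/\HH_{i+1}\simeq q^*\cA_i\otimes p^*\OO_{\PP^n}(i)
\end{equation}
for a bundle $\cA_i$ of rank $a_i$ on $G$. Differentiation along the fibres of $p$ defines a morphism $\HH_i\otimes T_{X/\PP^n}\to p^*\TT/\HH_i$. Since $T_{X/\PP^n}$ restricts to $\OO_L(-1)^{n-1}$ on the fibres of $q$, this morphism takes values in $\HH_{i-1}/\HH_i$. If $a_{i-1}=0$ it vanishes, and then $\HH_i$ is the pullback of a subbundle of $\TT$.

\section{Families of $k$-type uniform bundles}

In this section we construct the bundles that will show that our bounds are sharp. We first recall Westwick's matrices of constant rank \cite{W}, in their equivariant form (compare \cite{BFL}).

\begin{Example}\label{west}
Identify $V$ with the space of forms of degree $n$ in two variables $s,t$, and fix $j\ge1$. For $0\ne f\in V$, consider the map $g\mapsto f_sg_t-f_tg_s$ on forms of degree $nj$. By Euler's formula, $t(f_sg_t-f_tg_s)=n(jf_sg-fg_s)$, so the kernel is spanned by $f^j$. Letting $f$ vary and dualizing, we get an exact sequence
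$$
\OO_{\PP^n}(-1)^{nj+n-1}\rightarrow\OO_{\PP^n}^{nj+1}\rightarrow\OO_{\PP^n}(j)\rightarrow0 .
$$
\end{Example}

\begin{Proposition}\label{constr}
Let $k\ge2$ and $a,b\ge N$. Let $j_1,\dots,j_m$, with $m\ge0$, be positive integers whose sum is at most $k$. Then there is a uniform Steiner bundle on $\PP^n$ with no trivial summands and splitting type $(k^a,(k-1)^b,j_1,\dots,j_m)$. If $m=0$, the general Steiner bundle with this rank and first Chern class has these properties.
\end{Proposition}

\begin{proof}
Put $r=a+b+m$ and $c=ka+(k-1)b+\sum j_i$, and take vector spaces $A$ and $B$ of dimensions $c$ and $c+r$. Since $c\ge N(2k-1)\ge nk$, we have $\sum(nj_i+1)\le c+r$. By Example \ref{west} there is an exact sequence
$$
0\rightarrow\cK\rightarrow B\otimes\OO_{\PP^n}\rightarrow\bigoplus_i\OO_{\PP^n}(j_i)\rightarrow0
$$
with $\cK(1)$ globally generated. Let $Y\subset A^*\otimes H^0(\cK(1))$ be the open set of fibrewise injective morphisms $A\otimes\OO_{\PP^n}(-1)\to\cK$. It is nonempty, because a general morphism degenerates in codimension at least $a+b+1>n$. The cokernels $\GG$ of these morphisms have rank $a+b$ and first Chern class $ka+(k-1)b$.

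Fix a line $L$. We claim that, at every point of $Y$, the Kodaira--Spencer map
$$
A^*\otimes H^0(\cK(1))\longrightarrow\Hom(A\otimes\OO_L(-1),\GG_L)\longrightarrow\Ext^1(\GG_L,\GG_L)
$$
is surjective. Let $g\in\Hom(\GG_L,\GG_L(-2))$ be orthogonal to its image under Serre duality. Denote by $\bar\sigma\in H^0(\GG_L(1))$ the image of $\sigma\in H^0(\cK(1))$, and by
$$\partial:H^0(\GG_L(-1))\rightarrow A\otimes H^1(\OO_L(-2))\simeq A$$
the connecting map. The pairing of $g$ with the image of $\alpha^*\otimes\sigma$ is $\pm\alpha^*(\partial(g\bar\sigma))$, so $\partial(g\bar\sigma)=0$ for all $\sigma$. Now $\partial$ is injective, because $H^0(\cK_L(-1))=0$, and the sections $\bar\sigma$ generate $\GG_L(1)$. Hence $g=0$, which proves the claim.

It follows that the locus in $Y$ where $\GG_L$ has a given splitting type $\lambda_1\ge\dots\ge\lambda_{a+b}$ is empty or has codimension
$$
\dim\Ext^1(\GG_L,\GG_L)=\sum_{i<l}\max\{0,\lambda_i-\lambda_l-1\}
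$$
(see \cite[Chapter 14]{EH}). If this type is not $(k^a,(k-1)^b)$, then $\lambda_1\ge k+1$ or $\lambda_{a+b}\le k-2$. In the first case the codimension is at least $\sum_{l>1}(k-\lambda_l)\ge b+1$. In the second one it is at least $\sum_{i<a+b}(\lambda_i-k+1)\ge a+1$. Both numbers exceed $\dim G$, so the general $\GG$ has splitting type $(k^a,(k-1)^b)$ on every line.

The cokernel $\FF$ of $A\otimes\OO_{\PP^n}(-1)\to B\otimes\OO_{\PP^n}$ is a Steiner bundle and fits in
$$0\rightarrow\GG\rightarrow\FF\rightarrow\bigoplus_i\OO_{\PP^n}(j_i)\rightarrow0.$$
This sequence splits on every line because $j_i\le k$. All the degrees in the splitting are positive, so $\FF$ has no trivial summands.
\end{proof}

The smallest of these bundles has rank $2N$ and first Chern class $N(2k-1)$. Its value of $nc-r$ is
$$
\delta_0(n,k):=2(n-1)(2nk-n-2).
$$

The second construction, the quotient by general sections, goes back to Dr\'ezet \cite{D1}; see also \cite{MaM}.

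\begin{Lemma}\label{quot}
Let $\FF'$ be a uniform Steiner bundle with no trivial summands, of rank $r'$, first Chern class $c'$ and splitting type $(k^{a_k},\dots,0^{a_0})$, where $k\ge1$ and $a_k>0$. Put $h=nc'-r'$ and let $c\ge c'$. Then $(nc-h-t,c)$ is $k$-admissible whenever
$$0\le t\le a_0+(n-1)(c-c')-N.$$
\end{Lemma}

\begin{proof}
The bundle $\FF=\FF'\oplus\QQ^{c-c'}$ has rank $nc-h$, and $a_0+(n-1)(c-c')$ summands of degree 0 on each line. If this number exceeds $\dim G$, then by (\ref{kron}) a general $\sigma\in B=H^0(\FF)$ lies in none of the subspaces $\mu(A\otimes U)$. Thus $\sigma$ spans a direct summand $\OO_L$ of every $\FF_L$. The quotient of $\FF$ by $\sigma$ is again a $k$-type uniform Steiner bundle with no trivial summands, and it has one summand of degree 0 less on each line. We repeat this $t$ times.
\end{proof}

For $\FF'=\QQ$ we recover the existence part of \cite[Theorem 13]{MM}: if $c\ge2$ and $c+N\le r\le nc$, then $(r,c)$ is $1$-admissible. We now combine the two constructions.

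\begin{Proposition}\label{cone}
Let $k\ge2$ and let $r,c$ be integers with
$$\frac{c+N}{k}\le r\le nc-\delta_0(n,k).$$
If $n=2$, or if $r\ge6N$, then $(r,c)$ is $k$-admissible.
\end{Proposition}

\begin{proof}
Put $\rho=r-2N$ and $\gamma=c-N(2k-1)$. The hypothesis reads $\gamma/k\le\rho\le n\gamma$, so $(\rho,\gamma)$ lies in the cone spanned by $(1,k)$ and $(n,1)$.

Suppose first that $n=2$. Write $(\rho,\gamma)=u(1,k)+v(2,1)+(m,j)$, where $u,v\ge0$ are integers and $(m,j)=\alpha(1,k)+\beta(2,1)$ with $0\le\alpha,\beta<1$. Then $j<k+1$ and $j-m=(k-1)\alpha-\beta>-1$. Moreover, $j=0$ if $m=0$. Hence $j\le k$ and $j$ is a sum of $m$ positive integers $j_1,\dots,j_m$. We take the direct sum of $\QQ^v$ and a bundle of splitting type $(k^{2+u},(k-1)^2,j_1,\dots,j_m)$.

Suppose now that $r\ge6N$, and put $\Delta=k\rho-\gamma=kr-c-N\ge0$. Since $N(2k-1)-(2nk-2)=(N-2)(k-1)\ge0$, one of the following two cases holds.

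\vskip 1mm
\noindent{\em Case 1: $\Delta\le N(2k-1)$.} Denote by $\FF_j(a,b)$ a bundle of splitting type $(j^a,(j-1)^b)$ given by Proposition \ref{constr}. If $\Delta\le N$, we take $\FF_k(r-N-\Delta,N+\Delta)$. Otherwise we write $\Delta=N(2(k-j)+1)+v$, with $2\le j\le k$ and $0\le v\le2N$, and we take
$$\FF_k(r-3N-v,N+v)\oplus\FF_j(N,N).$$

\noindent{\em Case 2: $\Delta\ge2nk-2$.} Notice that $\gamma\ge2$, because $n\gamma\ge\rho\ge4N>n$. For $2\le g\le\gamma$, Proposition \ref{constr} with $b=N$ and $m\le1$ gives a $k$-type bundle with first Chern class $c-g$ and rank $2N+\lceil(\gamma-g)/k\rceil$. Adding to it the $1$-type bundles with first Chern class $g$, we realize all values of $\rho$ in
$$
I_g=\Big[\Big\lceil\frac{\gamma-g}{k}\Big\rceil+g+N,\ \Big\lceil\frac{\gamma-g}{k}\Big\rceil+ng\Big].
$$
These intervals are nonempty, and the left end grows by at most 1 from $I_g$ to $I_{g+1}$. So they cover all the integers from $\lceil(\gamma-2)/k\rceil+2n$ to $n\gamma$. Our $\rho$ is one of them, because $\Delta\ge2nk-2$.
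\end{proof}

\section{$k$-type uniform bundles on $\PP^n$}

We now turn to the restrictions on the rank, starting with two inequalities for the splitting type. The dimension count used for the first one is of the same kind as those in \cite[Section 7]{DGZ}.

\begin{Lemma}\label{mult}
Let $\FF$ be a $k$-type uniform Steiner bundle on $\PP^n$, with $k\ge1$. Then $a_{k-1}\ge n-1$. If $\FF$ has no trivial summands, then also $a_0\le(n-1)a_1$, and therefore
\begin{equation}\label{sum}
nc-r\ \ge\ \sum_{i\ge2}(ni-1)a_i .
\end{equation}
\end{Lemma}

\begin{proof}
By (\ref{steiner}), $H^0(\FF_L(-k))$ injects into $A\otimes H^1(\OO_L(-k-1))$ for every $L$. So $\cA_k=q_*p^*\FF(-k)$ is a subbundle of $A\otimes S^{k-1}\UU\otimes\det\UU$, and $\cA_k^\vee$ is ample. Fix $x\in\PP^n$ and let $P=p^{-1}(x)\simeq\PP^{n-1}$. The inclusion $\HH_k|_P\subset\FF_x\otimes\OO_P$ gives a morphism $\PP(\HH_k|_P)\to\PP(\FF_x)$. It is finite, by ampleness, so its differential is injective at a general point $(L,[v])$. By Section 2, the image of this differential is contained in $(\HH_{k-1})_{(x,L)}/\langle v\rangle$. Thus $(n-1)+(a_k-1)\le a_k+a_{k-1}-1$, which is the first inequality.

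For the second one, let $U=\langle u_1,u_2\rangle$, $w=\alpha_1\otimes u_1+\alpha_2\otimes u_2\in W_U$ and $v\in V$. Since the spaces $W_U$ form a vector bundle on $G$, the tensor $w$ extends, for $t$ near 0, to a family
$$\alpha_1(t)\otimes(u_1+tv)+\alpha_2(t)\otimes u_2\in\ker\mu .$$
Differentiating at $t=0$ we get $\mu(\alpha_1\otimes v)\in\mu(A\otimes U)$, and the same holds for $\alpha_2$. Hence $\mu(A_U\otimes V)\subset\mu(A\otimes U)$. As $\mu$ is surjective, it induces a surjection
$$(A/A_U)\otimes(V/U)\longrightarrow B/\mu(A\otimes U),$$
and (\ref{kron}) gives $a_0\le(n-1)a_1$. Finally, (\ref{sum}) follows from $nc-r=\sum_{i\ge0}(ni-1)a_i$.
\end{proof}

The lower bound will come from the next result, which does not assume uniformity.

\begin{Proposition}\label{jump}
Let $\FF$ be a Steiner bundle on $\PP^n$ of rank $r$ and first Chern class $c$. Let $j$ be an integer with $1\le j<c$ and $|jr-c|<N$. Then there is a line $L$ such that $\FF_L$ has a summand of degree $>j$ and a summand of degree $<j$.
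\end{Proposition}

\begin{proof}
Put $d=|jr-c|$ and $Y=\Hom(A\otimes\OO_{\PP^n}(-1),B\otimes\OO_{\PP^n})$. Each $(\phi,L)\in Y\times G$ induces a map
$$
\Phi(\phi,L):A\otimes H^1(\OO_L(-j-2))\longrightarrow B\otimes H^1(\OO_L(-j-1)).
$$
If $\phi|_L$ is fibrewise injective with cokernel $\FF_0$, then
$$\ker\Phi=H^0(\FF_0(-j-1))\quad\mbox{and}\quad(\coker\Phi)^*=H^0(\FF_0^\vee(j-1)).$$
Let $Z\subset Y\times G$ be the closed locus where $\Phi$ does not have maximal rank. It is enough to prove that $Z\to Y$ is surjective. This map is proper, so we only need to find one point where it is smooth.

Recall that $r\ge n\ge2$ (see \cite[Proposition 3.9]{DK}). On $L_0=\{x_2=\dots=x_n=0\}$ we can therefore choose a bundle of rank $r$ and degree $c$ of the form
$$
\FF_0=\begin{cases}\OO_{L_0}(j+1)\oplus\bigoplus\OO_{L_0}(b_i)\ \mbox{ with } 0\le b_i\le j, & \mbox{if } jr\ge c,\\
\OO_{L_0}(j-1)\oplus\bigoplus\OO_{L_0}(b_i)\ \mbox{ with } b_i\ge j, & \mbox{if } jr<c.\end{cases}
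$$
It is the cokernel of a matrix $\phi_0:A\otimes\OO_{L_0}(-1)\to B\otimes\OO_{L_0}$ of linear forms in $x_0,x_1$. Set $\phi=\phi_0+\sum_{i=2}^nx_i\psi_i$, with $\psi_i\in\Hom(A,B)$. At $(\phi,L_0)$, one of the spaces $\ker\Phi$, $\coker\Phi$ has dimension 1 and the other has dimension $d+1$. A line near $L_0$ has equations $x_i=\ell_i(x_0,x_1)$, and $\phi$ restricts on it to $\phi_0+\sum\ell_i\psi_i$. So the derivative of $\Phi$ along $G$ induces the map
\begin{equation}\label{deriv}
T_{L_0}G\longrightarrow\Hom(\ker\Phi,\coker\Phi),\qquad(\ell_i)\longmapsto\Big(s\mapsto\sum_i\ell_i\psi_is\Big).
\end{equation}

We claim that, for nonzero $s\in\ker\Phi$ and $\eta\in(\coker\Phi)^*$ and a nonzero linear form $\ell(x_0,x_1)$, the functional $\psi\mapsto\langle\eta,\ell\psi s\rangle$ on $\Hom(A,B)$ is nonzero. Indeed, the connecting map
$$
\Hom(A,B)=\Hom(A\otimes\OO_{L_0}(-1),\FF_0(-1))\longrightarrow\Ext^1(\FF_0,\FF_0(-1))
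$$
is surjective, since $H^1(\FF_0(-1))=0$. Our functional is its composition with the Serre duality pairing against the nonzero section $\ell\,\eta\otimes s$ of $\FF_0^\vee\otimes\FF_0(-1)$.

Thus, for fixed $s$ and $\eta$, the equations $\langle\eta,x_0\psi_is\rangle=\langle\eta,x_1\psi_is\rangle=0$, for $2\le i\le n$, are $N$ independent linear conditions on $(\psi_i)$. The pairs $([s],[\eta])$ form a $\PP^d$ and $d<N$. So, for general $(\psi_i)$, no pair satisfies all these equations. As every element of $\ker\Phi\otimes(\coker\Phi)^*$ is decomposable, this means that (\ref{deriv}) is surjective. Near $(\phi,L_0)$, the locus $Z$ is defined by the $d+1$ entries of a Schur complement of $\Phi$, and (\ref{deriv}) is their differential along $G$. Hence $Z\to Y$ is smooth at $(\phi,L_0)$.
\end{proof}

We can now prove the general form of our main result.

\begin{Theorem}\label{main}
Fix $n,k\ge2$. Let $\FF$ be a $k$-type uniform Steiner bundle on $\PP^n$ with no trivial summands, rank $r$ and first Chern class $c$. Then
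$$\frac{c+2(n-1)}{k}\le r\le nc-\delta(n,k).$$
Moreover, the following holds.
\begin{enumerate}
\item The lower bound is an equality for some bundle of each rank $r\ge4(n-1)$.
\item If $c\ge12(n-1)k$, every integer $r$ with $(c+2(n-1))/k\le r\le nc-\delta_0(n,k)$ is the rank of such a bundle. If $c$ is large enough, the same is true up to $r=nc-\delta(n,k)$.
\item We have
\begin{equation}\label{guess}
\delta(n,k)\le\min\Big\{(k-1)\binom{n+k-1}{k},\ 2(n-1)(2nk-n-2)\Big\},
\end{equation}
and $\delta(n,k)\ge n^2(k-1)$ if $k\ge3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The upper bound holds by the definition of $\delta(n,k)$. The splitting type shows that $kr\ge c$, and $c>k$ because $a_{k-1}>0$. No $\FF_L$ has a summand of degree $>k$, so Proposition \ref{jump} with $j=k$ gives $kr-c\ge N$. This is the lower bound, and (1) follows from Proposition \ref{constr} with $b=N$ and $m=0$.

In (2) we have $r\ge c/k\ge6N$, so the first assertion follows from Proposition \ref{cone}. For large $c$, the remaining ranks are given by Lemma \ref{quot}, applied to a fixed bundle with $nc'-r'=\delta(n,k)$.

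Inequality (\ref{guess}) comes from Example \ref{sym} and Proposition \ref{constr}. If $k\ge3$, Lemma \ref{mult} gives
\[nc-r\ge(nk-1)+(n-1)\big(n(k-1)-1\big)=n^2(k-1).\qedhere\]
\end{proof}

\begin{Remark}
Let $k\ge2$, $a\ge1$ and $b\ge0$. A uniform Steiner bundle of splitting type $(k^a,(k-1)^b)$ exists if and only if $a,b\ge2(n-1)$. Indeed, $b=kr-c\ge N$ by the theorem, and $a=c-(k-1)r\ge N$ by Proposition \ref{jump} with $j=k-1$. This is the optimal range for the uniformity statement in \cite[Theorem B]{Bi}.
\end{Remark}

\section{The 2-type case}

For $k=2$ we can find the upper bound in every dimension. The numbers $s_j$ in the proof are the Cartan characters of $\ker\mu\subset A\otimes V$, taken in increasing order.

\begin{Theorem}\label{twotype}
Let $\FF$ be a $2$-type uniform Steiner bundle on $\PP^n$ with no trivial summands, rank $r$ and first Chern class $c$. Then
$$\frac c2+n-1\le r\le nc-\binom{n+1}{2}.$$
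Moreover, if $c\ge24(n-1)$, every integer $r$ in this interval is the rank of such a bundle.
\end{Theorem}

\begin{proof}
The lower bound is part of Theorem \ref{main}. For $1\le j\le n$ and $v,u_1,\dots,u_j\in V$, put
$$
A_j(v;u_1,\dots,u_j)=\{\alpha\in A\ :\ \mu(\alpha\otimes v)\in\mu(A\otimes\langle u_1,\dots,u_j\rangle)\},
$$
and let $s_j$ be the dimension of this space for general vectors. Then $a_2=s_1\le s_2\le\dots\le s_n$. Take a general basis $v_0,\dots,v_n$ of $V$. The space $\mu(A\otimes v_0)$ has dimension $c$, and adding $\mu(A\otimes v_j)$ to $\mu(A\otimes\langle v_0,\dots,v_{j-1}\rangle)$ increases the dimension by $c-s_j$. As $\mu$ is surjective,
$$nc-r=s_1+\dots+s_n.$$
We claim that $s_j=s_{j+1}$ implies $s_j\ge n+1$. Since $s_1\ge1$, this gives $s_j\ge j$ for all $j$ by induction, and hence the upper bound.

Suppose that $s_j=s_{j+1}$. For general vectors we then have
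$$A_j(v;u_1,\dots,u_j)=A_{j+1}(v;u_1,\dots,u_{j+1})=A_j(v;u_2,\dots,u_{j+1}).$$
So $A_j$, seen as a rational map to a Grassmannian of $A$, does not depend on $u_1$. By symmetry it depends on none of the $u_i$. It is also unchanged when $v$ is replaced by $v+u_1$, so it is a constant subspace $A'\subset A$ of dimension $s_j$. For general $u,v$, both $A_1(v;u)$ and $A_1(u;v)$ lie in $A'$. Thus $W_U\subset A'\otimes U$ for general $U$. The same holds for all $U$, because the spaces $W_U$ form a vector bundle.

Let $\FF'$ be the cokernel of $A'\otimes\OO_{\PP^n}(-1)\to B\otimes\OO_{\PP^n}$. It is a Steiner bundle which fits in
$$0\rightarrow(A/A')\otimes\OO_{\PP^n}(-1)\rightarrow\FF'\rightarrow\FF\rightarrow0,$$
so no $\FF'_L$ has a summand of degree $>2$. It has the same spaces $W_U$ as $\FF$, so by (\ref{kron}) each $\FF'_L$ has exactly $a_2$ summands of degree 2. The rank and the first Chern class determine the other two multiplicities, and hence $\FF'$ is $2$-type uniform. The first inequality of Lemma \ref{mult} gives $s_j=c_1(\FF')\ge2+(n-1)$, as claimed.

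Finally, let $c\ge24(n-1)$. Theorem \ref{main} gives the ranks up to $nc-\delta_0(n,2)$. Since $c\ge7n-1$, we have $(n-1)(c-n-1)-N\ge\delta_0(n,2)$. So Lemma \ref{quot} with $\FF'=S^2\QQ$ gives the remaining ones.
\end{proof}

\section{The case of the projective plane}

In this section $n=2$. Following a classical method (see \cite{E}), we compare Chern classes on the flag variety $X$. Let $\TT$ be a uniform bundle on $\PP^2$, and let $x$ and $u$ be the pullbacks to $X$ of the hyperplane classes of $\PP^2$ and $G=(\PP^2)^*$. The classes $x^2,u^2$ are independent, and
$$xu=x^2+u^2,\qquad x^3=u^3=0,\qquad x^2u=xu^2\ne0.$$
Write $\ch(q^*\cA_i)=a_i+d_iu+\frac12e_iu^2$, so that $e_i=d_i^2$ if $a_i=1$, and put $D(\TT)=-\sum id_i$. By (\ref{filt}), $p^*\ch(\TT)=\sum\ch(q^*\cA_i)\exp(ix)$. Comparing the terms of degrees 1, 2 and 3, we get
\begin{equation}\label{chern}
\sum d_i=0,\qquad\sum e_i=2D(\TT)=\sum i^2a_i-2\ch_2(\TT),\qquad\sum(ie_i+i^2d_i)=0 .
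\end{equation}
In particular, $D(\TT)$ does not change if we twist or dualize $\TT$. By Riemann--Roch,
\begin{equation}\label{RR}
2\chi(\TT(-1))=2\ch_2(\TT)+c_1(\TT)=\sum i(i+1)a_i-2D(\TT).
\end{equation}

\begin{Lemma}\label{Dbound}
Let $\TT$ be a uniform bundle on $\PP^2$.
\begin{enumerate}
\item If its splitting type is $(\ell,\ell-1,\dots,1,0^{a_0})$, with $\ell=0,1,2,3,4$, then $2D(\TT)$ is at most $0,2,10,28,61$, respectively.
\item If its splitting type is $(1,0,0,-1)$, then $D(\TT)\le4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let the sums run over $1\le i\le\ell$ and put $t=\sum i$. The last relation in (\ref{chern}) gives $\sum i(2d_i+i)^2=\sum i^3=t^2$. By the Cauchy--Schwarz inequality,
$$2D(\TT)=\sum i^2-\sum i(2d_i+i)\le\sum i^2+t^{3/2},$$
and the stated values follow.

(2) Here $D:=D(\TT)=d_{-1}-d_1$, and the last relation in (\ref{chern}) reads $(d_1+d_{-1})(1-D)=0$. So we may assume that $d_{-1}=-d_1=D/2$ and $d_0=0$. By a theorem of Dr\'ezet \cite{D2}, every uniform bundle on $\PP^2$ of splitting type $(1,0,0,-1)$ is homogeneous. Hence $\cA_0$ is a homogeneous, and so uniform, bundle of rank 2 on $(\PP^2)^*$. By Van de Ven's theorem \cite[Chapter II, \S2.2]{OSS}, it splits or it is a twist of the tangent bundle. As $d_0$ is even, it splits, and therefore $e_0\ge0$. Now $2D=\sum e_i\ge D^2/2$, so $D\le4$.
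\end{proof}

\begin{Theorem}\label{plane}
Fix $k\ge2$. Let $\FF$ be a $k$-type uniform Steiner bundle on $\PP^2$ with no trivial summands, rank $r$ and first Chern class $c$. Then
$$\frac{c+2}{k}\le r\le 2c-(k-1)\min\{k+1,8\}.$$
Moreover, if $k\ge7$ or $c\ge26$, every integer $r$ in this interval is the rank of such a bundle.
\end{Theorem}

\begin{proof}
The lower bound is part of Theorem \ref{main}. Let $m$ be the smallest integer such that $a_m,a_{m+1},\dots,a_k$ are all positive. If $m\le2$, then (\ref{sum}) gives $2c-r\ge\sum_{i=2}^k(2i-1)=k^2-1$, and the upper bound holds.

Assume that $m\ge3$ and put $\ell=k-m$, so that $k\ge\ell+3$. By (\ref{sum}), it is enough to prove that
$$\Sigma:=\sum_{i=m}^k(2i-1)a_i\ \ge\ \min\{k^2-1,8k-8\}.$$
If $\ell\ge5$, then $k\ge8$ and $\Sigma\ge12k-36\ge8k-8$. So let $\ell\le4$.

Since $a_{m-1}=0$, there is a uniform subbundle $\TT\subset\FF$ of splitting type $(k^{a_k},\dots,m^{a_m})$. We have $H^0(\TT(-1))\subset H^0(\FF(-1))=0$. Also $H^2(\TT(-1))=H^0(\TT^\vee(-2))^*=0$, because $\TT^\vee(-2)$ is negative on all lines. Thus $\chi(\TT(-1))\le0$, and (\ref{RR}) gives
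\begin{equation}\label{Dlow}
2D(\TT)\ge\sum_{i=3}^{\ell+3}i(i+1)=12,\ 32,\ 62,\ 104,\ 160\quad\mbox{for }\ell=0,1,2,3,4 .
\end{equation}
Hence neither $\TT(-m)$ nor $\TT^\vee(k)$ has a splitting type as in Lemma \ref{Dbound}(1). In other words, $a_i\ge2$ for some $m<i\le k$, and $a_{i'}\ge2$ for some $m\le i'<k$. In particular $\ell\ne0$, and four cases remain.
\begin{itemize}
\item If $\ell=1$, then $a_k,a_{k-1}\ge2$ and $\Sigma\ge8k-8$.
\item If $\ell=2$ and $\TT$ has rank 4, then $\TT(1-k)$ has splitting type $(1,0,0,-1)$, and (\ref{Dlow}) contradicts Lemma \ref{Dbound}(2). So the rank is at least 5 and, as $k\ge5$, we get $\Sigma\ge(6k-9)+(2k-3)+(2k-5)\ge8k-8$.
\item If $\ell=3$, then $k\ge6$ and $\Sigma\ge(8k-16)+(2k-5)=10k-21$. This is at least $8k-8$ if $k\ge7$, and it exceeds $k^2-1$ if $k=6$.
\item If $\ell=4$, then $k\ge7$ and $\Sigma\ge(10k-25)+(2k-7)\ge8k-8$.
\end{itemize}
This proves the upper bound.

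As for existence, $\delta_0(2,k)=8k-8$. So Proposition \ref{cone} gives all the ranks up to $2c-8(k-1)$, with no condition on $c$. This is the whole interval if $k\ge7$. If $k\le6$, the missing ranks are $2c-(k^2-1)-t$ with $0\le t<(k-1)(7-k)$. Lemma \ref{quot} with $\FF'=S^k\QQ$ provides them as soon as $c\ge\binom{k+1}{2}+(k-1)(7-k)$. For $k=2,\dots,6$, this number is $8,14,19,23,26$.
\end{proof}

\begin{Remark}\label{correction}
The bound $r\le2c-k^2+1$ predicted in \cite[Remark 27]{MM} is thus true for $k\le7$ and false for $k\ge8$. A counterexample is the general Steiner bundle with $r=4$ and $c=4k-2$. For $k\ge9$ this bundle also violates the inequality $r\le2c-k^2+k$ of \cite[Theorem 26]{MM}, whose proof assumes that all the degrees between 0 and $k$ occur in the splitting. On the other hand, some restriction on $c$ is needed in the existence statement: for $k=2$, the pair $(r,c)=(3,4)$ satisfies our inequalities but does not occur (see \cite[Remark 25]{MM}).
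\end{Remark}

\section{Final remarks and open questions}

In our dual notation, \cite[Conjecture 1]{MM} asserts that every $k$-type uniform Steiner bundle $\FF$ fits in an exact sequence
\begin{equation}\label{conj}
0\rightarrow\OO_{\PP^n}^{\beta}\rightarrow\bigoplus_{j=0}^k(S^j\QQ)^{\alpha_j}\rightarrow\FF\rightarrow0,\qquad\alpha_k>0 .
\end{equation}

\begin{Proposition}
Let $n,k\ge2$ and $a,b\ge2(n-1)$. The general Steiner bundle on $\PP^n$ with $r=a+b$ and $c=ka+(k-1)b$ is $k$-type uniform and fits in no sequence (\ref{conj}).
\end{Proposition}

\begin{proof}
Uniformity was proved in Proposition \ref{constr}. Let $W$ be the kernel of $S^{k-1}V\otimes V\to S^kV$. Dividing a Steiner bundle by a trivial subbundle keeps $A$ and replaces $B$ by a quotient. So (\ref{conj}) yields an injection $\iota:S^{k-1}V\to A$ such that $\mu$ vanishes on $(\iota\otimes1)(W)$. For fixed $\iota$, these are $(c+r)\dim W$ independent linear conditions on $\mu$, while $\iota$ depends on $c\dim S^{k-1}V$ parameters. By Example \ref{sym},
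$$\dim W=\frac{n(k-1)}{k}\dim S^{k-1}V\ge\dim S^{k-1}V.$$
Hence no such $\iota$ exists for general $\mu$.
\end{proof}

By Theorems \ref{twotype} and \ref{plane}, inequality (\ref{guess}) is an equality when $k=2$ or $n=2$. It is tempting to expect equality in general, but the next example shows that this fails. It uses the Steiner bundles defined by multiplication of sections, studied in \cite{A} and \cite{LS}.

\begin{Example}
Let $n\ge3$. Let $S$ be a K3 surface whose Picard group is generated by a very ample class $H$ with $H^2=2n-2$, and put $R=\bigoplus_{j\ge0}H^0(S,jH)$. Then $\dim R_j=(n-1)j^2+2$ for $j\ge1$, and $R$ is generated by $V=R_1$ (see \cite{SD}). So the multiplication $R_{k-1}\otimes V\to R_k$ defines a Steiner bundle $\FF$ on $\PP(V)=\PP^n$ with no trivial summands.

All the curves in $|H|$ are integral, so any two independent elements $u_1,u_2\in V$ form a regular sequence in $R$. Hence $R$ is a free graded $\CC[u_1,u_2]$-module, and the Hilbert function of $R$ determines the degrees of its generators. A generator of degree $j\le k$ contributes a summand $\OO_L(k-j)$ to $\FF_L$, where $L=\PP(\langle u_1,u_2\rangle)$. Therefore $\FF$ is $k$-type uniform.

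For $k=3$ the splitting type is $(3,2^{n-1},1^{2n-3},0^{2n-2})$, with $c=4n-2$ and $r=5n-5$. We obtain
$$\delta(n,3)\le4n^2-7n+5=2\binom{n+2}{3}-\frac{(n-1)(n-3)(n-5)}{3}.$$
For $n\ge6$ this is smaller than both numbers on the right of (\ref{guess}).
\end{Example}

For fixed $n$, the value of $nc-r$ in this example grows quadratically in $k$, whereas $\delta_0(n,k)$ grows linearly. We close with the question that our results leave open.

\begin{Problem}
To compute $\delta(n,k)$ for $n,k\ge3$. Is $\delta(n,k)=2(n-1)(2nk-n-2)$ when $k$ is large with respect to $n$, as it is on the plane? Is $\delta(n,3)=4n^2-7n+5$ for large $n$?
\end{Problem}

\end{document}
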